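\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ecc}{ecc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathcal H}
\newcommand{\cc}{\mathfrak c}
\newcommand{\PP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}

\title[Two-sided isothermal uniformization]{Sharp two-sided isothermal uniformization of arbitrary metric surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ikonen proved that a locally reciprocal metric surface has an essentially unique isothermal parametrization by a surface of constant curvature, with outer dilatation at most $4/\pi$ and inner dilatation at most $\pi/2$. Ntalampekos and Romney removed the reciprocity assumption, keeping the outer bound. We restore the inner bound on every metric surface of locally finite area. There is an isothermal weakly quasiconformal parametrization with almost everywhere positive Jacobian that satisfies the reverse modulus inequality, with the sharp constant $\pi/2$, on any prescribed sequence of disjoint condensers. We deduce that a metric surface has one such parametrization if it is reciprocal and continuum many otherwise. We also determine the points onto which a weakly quasiconformal map can collapse a continuum.
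\end{abstract}

\maketitle

\section{Introduction}

\subsection{Definitions}
A \emph{surface} is a connected $2$-manifold without boundary. It need not be compact or orientable. A \emph{metric surface} is a metric space $(X,d)$ homeomorphic to a surface whose Hausdorff measure $\HH^2$ is locally finite. We write $\Mod$ for the $2$-modulus with respect to $\HH^2$, and $\Gamma(E,F;Q)$ for the family of curves in $Q$ joining $E$ to $F$.

A \emph{condenser} is a triple $\cc=(E,F;Q)$ of nonempty compact sets with $E,F\subset Q$ and $E\cap F=\emptyset$. We put $\Mod\cc=\Mod\Gamma(E,F;Q)$, which is finite, and $h^{-1}\cc=(h^{-1}E,h^{-1}F;h^{-1}Q)$. A quadrilateral determines two condensers, one for each pair of opposite sides. Following Rajala \cite{Raj}, $X$ is \emph{reciprocal} if the product of these two moduli lies in a fixed interval $[1/\kappa,\kappa]$ for all quadrilaterals, and every $p\in X$ satisfies
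\begin{equation}\label{eq:point}
\lim_{r\to0}\Mod\Gamma\big(\overline B(p,r),X\setminus B(p,R);X\big)=0\qquad\text{for all }R>0 .
\end{equation}

A map $h\colon Z\to X$ between surfaces is \emph{cell-like} if it is continuous, proper and surjective, and each fiber is contractible in each of its neighborhoods. Then $Z$ is homeomorphic to $X$. A cell-like map is \emph{weakly $K$-quasiconformal} if $\Mod\Gamma\le K\Mod h\Gamma$ for all curve families $\Gamma$ in $Z$. A \emph{parametrization} of $X$ is a weakly quasiconformal map $h\colon Z\to X$, where $Z$ is a complete Riemannian surface of curvature $-1$, $0$ or $1$. Conformal and quasiconformal maps may reverse orientation.

At almost every point a parametrization has an approximate metric differential $N_h$, which is a seminorm on the tangent plane. Put
\[
L_h=\max_{|v|=1}N_h(v),\qquad l_h=\min_{|v|=1}N_h(v),\qquad J_h=\frac{\pi}{\operatorname{area}\{N_h\le1\}} .
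\]
The pointwise outer and inner dilatations are $L_h^2/J_h$ and $J_h/l_h^2$. A norm on a Euclidean plane is \emph{isothermal} if its eccentricity $L/l$ cannot be decreased by precomposing with an invertible linear map. We call $h$ \emph{isothermal} if almost everywhere $N_h$ is zero or an isothermal norm, and \emph{nondegenerate} if $J_h>0$ almost everywhere. For quasiconformal homeomorphisms this is the notion of isothermal map in \cite{Iko}.

\subsection{The best previously known results}
\begin{enumerate}[label=(K\arabic*),leftmargin=*]
\item\label{K1} (Ikonen \cite{Iko}, building on Rajala \cite{Raj} and Romney \cite{Rom}.) A metric surface is locally reciprocal if and only if it is quasiconformally homeomorphic to a Riemannian surface. In that case it is reciprocal, and it has a homeomorphic isothermal parametrization $h$, unique up to conformal maps, such that for all $\Gamma$
\begin{equation}\label{eq:ikonen}
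\Mod\Gamma\le\tfrac4\pi\Mod h\Gamma,\qquad \Mod h\Gamma\le\tfrac\pi2\Mod\Gamma .
\end{equation}
\item\label{K2} (Ntalampekos--Romney \cite[Theorem 1.3]{NR2}, after Meier--Wenger \cite{MW} and \cite{NR1} for length metrics.) Every metric surface has a weakly $\frac4\pi$-quasiconformal parametrization.
\item\label{K3} The upper bound for quadrilaterals alone implies reciprocity \cite[Theorem 1.8]{NR2}. Every weakly quasiconformal map onto a reciprocal surface is a quasiconformal homeomorphism (\cite{MW,NR1}; see \cite[\S2.5]{MN}).
\end{enumerate}
The strongest general result is \ref{K2}; see the survey \cite{Nt}. It also covers surfaces with boundary, which we do not consider. It gives no substitute for the second inequality in \eqref{eq:ikonen}, and it allows $J_h$ to vanish on a set of positive area. Uniqueness is known to fail in examples \cite[Proposition 1.5]{NR1}.

\subsection{New results}

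\begin{mainthm}\label{thm:A}
Let $X$ be any metric surface. Let $\cc_k=(E_k,F_k;Q_k)$ be finitely or countably many condensers in $X$ with the sets $Q_k$ pairwise disjoint. Then $X$ has a nondegenerate isothermal parametrization $h\colon Z\to X$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item for almost every $z\in Z$ we have $h^{-1}(h(z))=\{z\}$ and
\[
0<L_h^2\le\tfrac4\pi J_h,\qquad J_h\le\tfrac\pi2\,l_h^2,\qquad L_h\le\sqrt2\,l_h;
\]
\item $\Mod\Gamma\le\frac4\pi\Mod h\Gamma$ for every curve family $\Gamma$ in $Z$;
\item $\Mod\cc_k\le\frac\pi2\Mod h^{-1}\cc_k$ for every $k$.
\end{enumerate}
If $X$ has property \textup{(ET)}, all the constants can be replaced by $1$. In particular, in that case $\Mod\cc_k=\Mod h^{-1}\cc_k$.
\end{mainthm}

Property (ET) of \cite{LW} says that the approximate metric differentials of Sobolev maps into $X$ come almost everywhere from possibly degenerate inner products. It holds for all subsets of Euclidean or Hilbert space.

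Theorem \ref{thm:A} has the hypotheses of \ref{K2} and the constants of \ref{K1}. Making a parametrization from \ref{K2} isothermal is routine. The new assertions are (iii) and nondegeneracy, and they require a different map in general. For example, let $h$ collapse $[0,1]\times\{0\}\subset\R^2$ to a point, with the quotient metric on the target. The rectangle $[-\eps,1+\eps]\times[-\eps,\eps]$, with its short sides as plates, has modulus less than $2\eps$. The modulus of its image stays bounded below as $\eps\to0$.

Call parametrizations $h_1,h_2$ \emph{(quasi)conformally equivalent} if $h_1=h_2\circ\psi$ for a (quasi)conformal homeomorphism $\psi$. The next theorem is a strong converse to the uniqueness in \ref{K1}.

\begin{mainthm}\label{thm:B}
A metric surface that is not reciprocal has continuum many nondegenerate isothermal parametrizations, no two of which are quasiconformally equivalent. Consequently, the following are equivalent for a metric surface $X$:
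\begin{enumerate}[label=\textup{(\alph*)}]
\item $X$ is reciprocal;
\item any two parametrizations of $X$ are quasiconformally equivalent;
\item any two isothermal parametrizations of $X$ are conformally equivalent.
\end{enumerate}
\end{mainthm}

A problem in \cite[\S6]{Nt} asks for a weakly quasiconformal map from the unit disc $\D$ onto a neighborhood of a point $p$ that sends a nondegenerate continuum to $p$. We determine exactly when such a map exists.

\begin{mainthm}\label{thm:C}
For a point $p$ of a metric surface $X$, the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the nonconstant curves through $p$ have positive modulus;
\item condition \eqref{eq:point} fails at $p$;
\item some nondegenerate isothermal parametrization of $X$ sends a nondegenerate continuum to $p$;
\item some weakly quasiconformal map from $\D$ onto an open neighborhood of $p$ sends a nondegenerate continuum to $p$.
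\end{enumerate}
\end{mainthm}

\subsection{Sharpness}
The constants in Theorem \ref{thm:A} are optimal, by the example $X=(\R^2,\|\cdot\|_\infty)$ of \cite{Raj}. Every parametrization $h$ of this space is quasiconformal by \ref{K3}. The unit ball of $N_h$ is a parallelogram, so $L_h^2\ge\frac4\pi J_h$, with equality only for a square. Thus (ii) forces $h$ to be conformal onto the Euclidean plane, and the three upper bounds in (i) are attained. The square $\{|x|+|y|\le1\}$ has modulus $\pi/2$ in $X$ and Euclidean modulus $1$, so (iii) is attained too.

Disjointness cannot be dropped, even for two condensers and with a larger constant. There is a non-reciprocal surface satisfying \eqref{eq:point} at every point \cite[Proposition 1.11]{NR2}. All its parametrizations are homeomorphisms, so the two moduli of the preimage of a quadrilateral have product $1$. In the surface itself these products are unbounded.

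\subsection{Method and credits}
By duality, $\Mod\cc$ is detected by averages of finitely many rectifiable arcs. We cut $X$ along the arcs, insert flat strips, and apply \ref{K2} to the new metric surface. Collapsing the strips gives a Sobolev map onto $X$ for which the arcs lift to a square-integrable flow. We need no estimate for this map, because a change of conformal structure bounds the energies of the map and the flow by the area of $X$ and the mean length of the arcs. Two passages to the limit give (iii), and an extremal argument gives nondegeneracy.

The duality is a simple case of that in \cite{ADS}. Trading energy for area by changing the conformal structure is Morrey's idea \cite{Mor}. The isothermal normalization is from \cite{Rom,Iko}. Compactness arguments for monotone maps related to Lemma \ref{lem:compact} appear in \cite{MW,NR1,NR2}. Theorems \ref{thm:A} and \ref{thm:B} are modeled on classical slit mappings and the null-sets of Ahlfors and Beurling \cite{AB}, which were linked to reciprocity in \cite{IR}.

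\section{Preliminaries}

Throughout, $X$ is a metric surface. The letters $Z,Z_n$ denote complete Riemannian surfaces of curvature $-1$, $0$ or $1$, with area element $dA$. Every surface with a conformal atlas carries a compatible metric of this kind; see \cite[\S4]{Iko} for the non-orientable case. A \emph{coordinate disc} in $X$ is the image of a round disc under a homeomorphism of $\R^2$ onto an open subset of $X$.

A cell-like map $h$ between surfaces is a uniform limit of homeomorphisms \cite[Corollary 25.1A]{Dav}. Applying this over a connected open set $V$ shows that \emph{$h^{-1}(V)$ is homeomorphic to $V$}. In particular, compositions of cell-like maps are cell-like, since their fibers have arbitrarily small disc neighborhoods.

\subsection{Sobolev maps}
A continuous map $h\colon Z\to X$ is \emph{Sobolev} if there is $g\in L^2_{\loc}(Z)$ such that, for every $1$-Lipschitz $\varphi\colon X\to\R$, we have $\varphi\circ h\in W^{1,2}_{\loc}$ and $|d(\varphi\circ h)|\le g$ a.e. This is equivalent to $h\in N^{1,2}_{\loc}(Z,X)$ \cite[Chapter 7]{HKST}. We use the following standard facts.
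\begin{enumerate}[label=(S\arabic*),leftmargin=*]
\item\label{S1} Almost all of a chart is covered by countably many disjoint compact sets $K_i$ on which $h$ is Lipschitz and
\[
d(h(z),h(z'))=N_{h}|_z(z'-z)+o(|z'-z|)
\]
uniformly for $z,z'\in K_i$ \cite[Proposition 4.3]{LW}.
\item\label{S2} For Borel sets $B\subset\bigcup K_i$ we have $\int_BJ_h\,dA=\int_X\#(B\cap h^{-1}(x))\,d\HH^2(x)$ \cite{Kir}.
\item\label{S3} If $\varphi_i=d(\cdot,x_i)$ with $(x_i)$ dense in $X$, then $N_h(v)=\sup_i|d(\varphi_i\circ h)(v)|$ at almost every point, for all $v$ \cite[Theorem 3.5]{AK}. Hence $L_h$ is the least possible $g$, and $N_h$ obeys the chain rule under quasiconformal changes of variable.
\item\label{S4} A cell-like map is weakly $K$-quasiconformal if and only if it is Sobolev and $h_*(L_h^2\,dA)\le K\HH^2$ (\cite{Wil,NR1}; see \cite[\S\S2.4, 2.6]{MN}).
\end{enumerate}

\begin{lemma}\label{lem:area}
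Let $h\colon Z\to X$ be Sobolev and cell-like. Then $h^{-1}(h(z))=\{z\}$ for almost every $z\in\{J_h>0\}$, and $h_*(J_h\,dA)\le\HH^2$. If $f,w\ge0$ are finite Borel functions with $h_*(f\,dA)\le w\HH^2$, then $f\le(w\circ h)J_h$ a.e.
\end{lemma}

\begin{proof}
Work in a chart. By \ref{S3}, at almost every $z\in\{J_h>0\}$ one of the countably many maps $F=(\varphi_i,\varphi_j)\circ h$ has invertible derivative. For almost every $z$ we also have $(F(z+r\,\cdot)-F(z))/r\to DF(z)$ in $W^{1,2}(\D)$ as $r\to0$ \cite[\S6.1]{EG}. Along a subsequence this convergence is uniform on almost every circle about $0$. So $F$ omits $F(z)$ on arbitrarily small circles about $z$, and the connected fiber of $h$ through $z$ is $\{z\}$.

By \ref{S2}, $\int_B(w\circ h)J_h\,dA=\int_{h(B)}w\,d\HH^2$ for all Borel subsets $B$ of a full-measure subset of $\{J_h>0\}$. Also, a full-measure subset of $\{J_h=0\}$ has $\HH^2$-null image. The remaining claims follow.
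\end{proof}

\subsection{Isothermal norms}
By \cite[Lemmas 2.1 and 2.2]{Rom} (see also \cite[\S4]{Iko}), every norm on a plane is isothermal for some inner product. This inner product is unique up to scaling and depends continuously on the norm. Isothermal norms satisfy
\begin{equation}\label{eq:iso}
L^2\le\tfrac4\pi J,\qquad J\le\tfrac\pi2\,l^2,\qquad\text{and hence}\quad L\le\sqrt2\,l .
\end{equation}
An isothermal norm that comes from an inner product has $L^2=J=l^2$. By Lemma \ref{lem:area} and \ref{S4}, a Sobolev cell-like map with $N_h$ zero or isothermal a.e.\ is a weakly $\frac4\pi$-quasiconformal parametrization.

\begin{lemma}\label{lem:stable}
Let $N$ be an isothermal norm on $\R^2$ and $\eta>0$. There is $\eps>0$ such that, if $N'$ is isothermal and $P$ is linear with $(1+\eps)^{-1}N'\le N\circ P\le(1+\eps)N'$, then $\|P\|^2\le(1+\eta)|\det P|$.
\end{lemma}

\begin{proof}
Write $\ecc=L/l$. Since $N'$ is isothermal,
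\[
\ecc(N\circ P)\le(1+\eps)^2\ecc(N')\le(1+\eps)^2\ecc(N'\circ P^{-1})\le(1+\eps)^4\ecc(N).
\]
On $\{|\det P|=1\}$ the function $P\mapsto\ecc(N\circ P)$ is continuous and proper. It attains its minimum $\ecc(N)$ exactly on the orthogonal group. The claim follows by scaling $P$.
\end{proof}

\subsection{Flows}
Let $\cc'=(E',F';Q')$ be a condenser in $Z$. A \emph{test function} is a continuous $u\in W^{1,2}_{\loc}(Z)$ that equals $0$ near $E'$ and $1$ near $F'$. A \emph{unit flow} for $\cc'$ is an $L^2$ vector field $b$ that vanishes a.e.\ outside $Q'$ and satisfies
\[
\int_Zdu(b)\,dA=1\qquad\text{for every test function }u .
\]
A unit flow is divergence free in $Z\setminus(E'\cup F')$. We write $\|b\|$ for its $L^2$ norm.

We will twice use the following consequence of the Arzel\`a--Ascoli theorem and the lower semicontinuity of line integrals.
\begin{enumerate}[label=(LS),leftmargin=*]
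\item\label{LS} Let $\rho_n\uparrow\rho$ be lower semicontinuous functions on a proper metric space, bounded below by a positive constant. If curves $\gamma_n$ meet a fixed compact set and $\int_{\gamma_n}\rho_n\,ds\le c$, then a reparametrized subsequence converges uniformly to a curve $\gamma$ with $\int_\gamma\rho\,ds\le c$.
\end{enumerate}
By the Vitali--Carath\'eodory theorem, the modulus of a condenser $(E,F;Q)$ can be computed with admissible functions on $Q$ that are lower semicontinuous and bounded below by a positive constant.

\begin{lemma}\label{lem:flowmod}
If $b$ is a unit flow for $\cc'$, then $\Mod\cc'\ge\|b\|^{-2}$.
\end{lemma}

\begin{proof}
Take an admissible $\rho$ on $Q'$ as just described, and extend it by $+\infty$ to $Z$. Choose bounded continuous $\rho_n\uparrow\rho$ with a common positive lower bound, and fix $0<\eta<1/3$. A curve from $E'$ to $F'$ of finite $\rho$-length lies in $Q'$. So by \ref{LS}, for large $n$ the $\rho_n$-distance $v$ from $E'$ satisfies $v\ge1-\eta$ on $F'$. Truncating $(v-\eta)/(1-3\eta)$ to $[0,1]$ gives a test function $u$ with $|du|\le\rho/(1-3\eta)$ a.e. Hence $1-3\eta\le\|b\|\,\|\rho\|_{L^2(Q')}$. Let $\eta\to0$.
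\end{proof}

For a Sobolev map $h\colon Z\to X$ and a vector field $b$ on $Z$, define a measure on $X$ by
\[
\nu(h,b)=h_*\big(N_h(b)\,dA\big).
\]

\subsection{Changes of structure}
Let $g$ be the metric of $Z$. Let $g'$ be a measurable Riemannian metric with the same area element and with locally bounded dilatation relative to $g$. By the measurable Riemann mapping theorem \cite{AIM}, $g'$ defines a new conformal atlas, and the identity is locally quasiconformal between the two atlases. We give the new atlas a complete metric of constant curvature and call the result a \emph{change of structure}.

We always transport a vector field $b$ so that the vector-valued measure $b\,dA$ is preserved. A change of structure then preserves Sobolev maps, test functions, unit flows, and the measures $J_h\,dA$ and $N_h(b)\,dA$. The measures $L_h^2\,dA$ and $|b|^2\,dA$ are invariant under conformal rescaling of the metric, so their new values can be computed with $g'$.

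\begin{lemma}\label{lem:normal}
Let $h\colon Z\to X$ be Sobolev, let $b$ be a compactly supported $L^2$ vector field, and let $\eps>0$. After a change of structure there are a Borel set $I\subset\{J_h>0\}$ and a function $e\ge0$ with $\int e\,dA<\eps$ such that $N_h$ is isothermal a.e.\ on $I$ and
\[
L_h^2+|b|^2\le2N_h(b)\mathbf 1_{\{J_h=0\}}+e\qquad\text{a.e.\ on }Z\setminus I .
\]
\end{lemma}

\begin{proof}
All inner products below have the given area element. Where $J_h>0$, let $g'$ be the one that makes $N_h$ isothermal.

Where $J_h=0$, we have $N_h=|\alpha(\cdot)|$ for a covector $\alpha$. We claim that
\[
\inf_{g'}\big(|\alpha|_{g'}^2+|b|_{g'}^2\big)\le2|\alpha(b)| .
\]
If $\alpha(b)\ne0$, make $b$ orthogonal to $\ker\alpha$ with $|b|_{g'}^2=|\alpha(b)|$. Then $|\alpha|_{g'}^2=|\alpha(b)|$ too. If $\alpha(b)=0$, pick $v\ne0$ in $\ker\alpha$ with $b\in\R v$. Both $|b|_{g'}$ and $|\alpha|_{g'}$ are then fixed multiples of $|v|_{g'}$, which can be made arbitrarily small. This proves the claim. Fix $e_0>0$ with $\int e_0\,dA<\eps/2$. Choosing from a countable dense set of inner products in a measurable orthonormal frame, we get a measurable $g'$ on $\{J_h=0\}$ for which $L_h^2+|b|^2<2N_h(b)+e_0$.

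It remains to make the dilatation locally bounded. Partition $Z$ into a locally finite family of relatively compact Borel sets $B_1,B_2,\dots$. Reset $g'=g$ on the part $B_i'$ of $B_i$ where the dilatation exceeds $m_i$. Choose $m_i$ so large that the original integral of $L_h^2+|b|^2$ over $B_i'$ is less than $2^{-i-1}\eps$. Take $I=\{J_h>0\}\setminus\bigcup B_i'$ and $e=e_0+(L_h^2+|b|^2)\mathbf 1_{\bigcup B_i'}$.
\end{proof}

\section{Compactness}

Fix a countable cover of $X$ by open coordinate discs $D_j$. Consider Sobolev cell-like maps $h_n\colon Z_n\to X$ such that
\begin{equation}\label{eq:bound}
\sup_n\int_{h_n^{-1}(C)}L_{h_n}^2\,dA<\infty\qquad\text{for every compact }C\subset X .
\end{equation}
We say that such a sequence \emph{converges} to a Sobolev cell-like map $h\colon Z\to X$ if there are open sets $\Omega_j\subset\D$ and conformal homeomorphisms $f_{j,n}\colon\D\to h_n^{-1}(D_j)$ and $f_j\colon\Omega_j\to h^{-1}(D_j)$ with the following properties, where $H_{j,n}=h_n\circ f_{j,n}$ and $H_j=h\circ f_j$.
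\begin{enumerate}[label=(C\arabic*),leftmargin=*]
\item\label{C1} $H_{j,n}\to H_j$ locally uniformly on $\Omega_j$.
\item\label{C2} For compact $C\subset D_j$, the sets $H_{j,n}^{-1}(C)$ lie in a fixed compact subset of $\Omega_j$ for large $n$.
\item\label{C3} $f_{i,n}^{-1}\circ f_{j,n}\to f_i^{-1}\circ f_j$ locally uniformly on $H_j^{-1}(D_i)$, and hence with all derivatives.
\end{enumerate}
This lets us \emph{localize} integrals. A function $\chi\in C_c(X)$, $\chi\ge0$, is a finite sum of nonnegative $\chi_j\in C_c(D_j)$. For each $j$ we have $\chi_j\circ H_{j,n}\to\chi_j\circ H_j$ uniformly, with supports eventually in a fixed compact subset of $\Omega_j$.

For $1$-Lipschitz $\varphi$, the differentials $d(\varphi\circ H_{j,n})$ converge weakly in $L^2(\Omega_j)$ to $d(\varphi\circ H_j)$. So every weak subsequential limit of $L_{H_{j,n}}$ dominates all the $|d(\varphi\circ H_j)|$, and hence $L_{H_j}$. By localization,
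\begin{equation}\label{eq:lsc}
\int(\chi\circ h)L_h^2\,dA\le\liminf_n\int(\chi\circ h_n)L_{h_n}^2\,dA,\qquad 0\le\chi\in C_c(X).
\end{equation}

\begin{lemma}\label{lem:compact}
Every sequence of Sobolev cell-like maps satisfying \eqref{eq:bound} has a convergent subsequence.
\end{lemma}

\begin{proof}
Fix $j$ and $x_j\in D_j$. The set $h_n^{-1}(D_j)$ is a topological disc that is not dense in $Z_n$. Lifting it to the universal cover shows that it is conformally equivalent to $\D$. Choose $f_{j,n}$ with $H_{j,n}(0)=x_j$. The energies $\int_\D L_{H_{j,n}}^2$ are bounded in $n$.

\emph{Equicontinuity.} Let $z\in\D$ and let $\delta$ be small. By the Courant--Lebesgue lemma there is a disc $\Delta$ centered at $z$, with radius in $(\delta,\sqrt\delta)$, such that $H_{j,n}(\partial\Delta)$ has length at most $C(\log\frac1\delta)^{-1/2}$. Here $C$ is independent of $n$. Since $\overline{D_j}$ is compact, this curve lies in a closed coordinate disc $B$ whose diameter tends to $0$ with $\delta$, uniformly in $n$. The connected set $h_n^{-1}(X\setminus B)$ misses the boundary of $f_{j,n}(\Delta)$. It is not contained in $f_{j,n}(\Delta)$, because $X\setminus B\not\subset D_j$ when $B$ is small. Therefore $H_{j,n}(\Delta)\subset B$.

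So, along a subsequence and for every $j$, the maps $H_{j,n}$ converge locally uniformly to a map $H_j\colon\D\to\overline{D_j}$. It is Sobolev by the weak convergence argument preceding \eqref{eq:lsc}. Put $\Omega_j=H_j^{-1}(D_j)$.

\emph{Properness.} Let $C\subset D_j$ be compact. Choose an open disc $B\Subset D_j$ containing $C\cup\{x_j\}$, and a Lipschitz function $\varphi$ with compact support in $D_j$ that equals $1$ on $B$. The functions $\varphi\circ H_{j,n}$ have compact support in $\D$ and bounded energy. They equal $1$ on the connected open sets $H_{j,n}^{-1}(B)\ni0$. By Gr\"otzsch's estimate, the capacity in $\D$ of an arc joining $0$ to $\{|z|=r\}$ tends to infinity uniformly as $r\to1$. Hence all the sets $H_{j,n}^{-1}(B)$, and so also $H_j^{-1}(B)$, lie in one compact subset of $\D$. It follows that $H_j^{-1}(C)$ is compact, and that each of its neighborhoods contains $H_{j,n}^{-1}(C)$ for large $n$. This gives \ref{C2} and shows that $H_j\colon\Omega_j\to D_j$ is proper and onto.

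\emph{Fibers.} Let $x\in D_j$ and let $V$ be an open neighborhood of $H_j^{-1}(x)$. Choose a closed coordinate disc $B\subset D_j$ about $x$ with $H_j^{-1}(B)\subset V$. For large $n$,
\[
H_j^{-1}(x)\subset H_{j,n}^{-1}(\Int B)\subset V,
\]
and the middle set is a disc. Thus $H_j\colon\Omega_j\to D_j$ is cell-like.

\emph{Gluing.} The maps $\tau_{ij,n}=f_{i,n}^{-1}\circ f_{j,n}$ are bounded and locally holomorphic or antiholomorphic. They are eventually defined on each compact subset of $H_j^{-1}(D_i\cap D_j)$. Pass to a subsequence along which they converge there to maps $\tau_{ij}$, for all $i,j$. By \ref{C2}, $\tau_{ij}$ takes values in $\Omega_i$. The identities $H_i\circ\tau_{ij}=H_j$, $\tau_{ki}\circ\tau_{ij}=\tau_{kj}$ and $\tau_{jj}=\mathrm{id}$ follow by passing to the limit. So $\tau_{ij}$ is a conformal homeomorphism onto $H_i^{-1}(D_i\cap D_j)$.

Glue the $\Omega_j$ by these maps. We obtain a second countable space $Z$ with a conformal atlas, and a map $h\colon Z\to X$ with $h^{-1}(D_j)=\Omega_j$. Two points of $Z$ either have different images or lie in a common $\Omega_j$, so $Z$ is Hausdorff. The map $h$ is proper and onto with cell-like fibers, since this holds over each $D_j$. In particular $Z$ is connected.
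\end{proof}

\begin{lemma}\label{lem:isolimit}
Let $h_n\to h$. Suppose that $N_{h_n}$ is zero or isothermal a.e.\ on a Borel set $I_n$, and that $\int_{Z_n\setminus I_n}L_{h_n}^2\,dA\to0$. Then $h$ is an isothermal parametrization.
\end{lemma}

\begin{proof}
By \eqref{eq:iso} and Lemma \ref{lem:area}, for all Borel sets $B\subset X$,
\begin{equation}\label{eq:almost}
\int_{h_n^{-1}(B)}L_{h_n}^2\,dA\le\tfrac4\pi\HH^2(B)+o(1),
\end{equation}
with an error independent of $B$. By \eqref{eq:lsc}, $h_*(L_h^2\,dA)\le\frac4\pi\HH^2$. So $N_h=0$ a.e.\ on $\{J_h=0\}$, by Lemma \ref{lem:area}.

Suppose that $N_{H_j}$ is a non-isothermal norm on a subset of $\Omega_j$ of positive measure. By separability there is a non-isothermal norm $N_0$ such that $N_{H_j}$ lies in any given neighborhood of $N_0$ on a set of positive measure. Write $N_0=N\circ P$ with $N$ isothermal. Since $P$ is not a similarity, $\|P\|^2>(1+\eta)|\det P|$ for some $\eta>0$. Let $\eps$ be given by Lemma \ref{lem:stable} for $N$ and $\eta$.

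By \ref{S1} there is a compact set $K\subset\Omega_j$, of Lebesgue measure $|K|>0$, such that $H_j\colon(K,N_0)\to X$ is $(1+\eps)$-bi-Lipschitz. Put $K'=H_j(K)$, and extend $P\circ(H_j|_K)^{-1}$ to a Lipschitz map $\Phi\colon X\to\R^2$. At almost every point of $h_n^{-1}(K')$,
\[
(1+\eps)^{-1}N_{h_n}\le N\circ D(\Phi\circ h_n)\le(1+\eps)N_{h_n}.
\]
Hence $\|D(\Phi\circ h_n)\|^2\le(1+\eta)|\det D(\Phi\circ h_n)|$ a.e.\ on $I_n\cap h_n^{-1}(K')$. The determinant vanishes where $J_{h_n}=0$. By Lemma \ref{lem:area}, $\Phi\circ h_n$ maps a full-measure subset of $h_n^{-1}(K')\cap\{J_{h_n}>0\}$ injectively into $P(K)$. So for any open $V\supset K'$, the area formula and \eqref{eq:almost} give
\[
\int_{h_n^{-1}(V)}\|D(\Phi\circ h_n)\|^2\,dA\le(1+\eta)|\det P||K|+\tfrac4\pi\Lip(\Phi)^2\HH^2(V\setminus K')+o(1).
\]
For large $n$ we have $H_{j,n}(K)\subset V$. By weak lower semicontinuity, the lower limit of the left side is at least $\int_K\|D(\Phi\circ H_j)\|^2=\|P\|^2|K|$. Shrinking $V$ to $K'$ contradicts the choice of $\eta$.
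\end{proof}

For $\cc=(E,F;Q)$ and small $\delta\ge0$, put $E^\delta=\{x\in Q:\dist(x,E)\le\delta\}$. Define $F^\delta$ in the same way, and let $\cc^\delta=(E^\delta,F^\delta;Q)$.

\begin{lemma}\label{lem:flowlimit}
Let $h_n\to h$ and $0\le\delta_n\to0$. Let $b_n$ be unit flows for $h_n^{-1}\cc^{\delta_n}$ with $\liminf\|b_n\|<\infty$. Then there is a unit flow $b$ for $h^{-1}\cc$ such that $\|b\|\le\liminf\|b_n\|$ and
\begin{equation}\label{eq:nulsc}
\int\chi\,d\nu(h,b)\le\limsup_n\int\chi\,d\nu(h_n,b_n),\qquad0\le\chi\in C_c(X).
\end{equation}
\end{lemma}

\begin{proof}
Pass to a subsequence realizing the lower limit. Transport $b_n$ to each $\Omega_j$ by $f_{j,n}$, keeping the same name. After passing to a further subsequence, on each $\Omega_j$ the fields $b_n$ converge weakly in $L^2$, and the measures $N_{H_{j,n}}(b_n)\,dA$ converge weakly-$*$ to a measure $\sigma_j$. By \ref{C3} the limit fields define a vector field $\tilde b$ on $Z$. Localization gives
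\[
\int(\chi\circ h)|\tilde b|^2\,dA\le\liminf_n\int(\chi\circ h_n)|b_n|^2\,dA,\qquad0\le\chi\in C_c(X).
\]
So $\|\tilde b\|\le\liminf\|b_n\|$, and $\tilde b=0$ a.e.\ outside $h^{-1}(Q)$. Let $b=0$ on $h^{-1}(E\cup F)$ and $b=\tilde b$ elsewhere.

Put $W_j=\Omega_j\setminus H_j^{-1}(E\cup F)$. Near any compact subset of $W_j$, the field $b_n$ is divergence free for large $n$. Thus $b$ is divergence free in $W_j$. For Lipschitz $\varphi\colon X\to\R$, $\zeta\in C_c^\infty(W_j)$ and large $n$,
\begin{multline}\label{eq:divcurl}
\int\zeta\,d(\varphi\circ H_{j,n})(b_n)\,dA=-\int(\varphi\circ H_{j,n})\,d\zeta(b_n)\,dA\\
\longrightarrow-\int(\varphi\circ H_j)\,d\zeta(b)\,dA=\int\zeta\,d(\varphi\circ H_j)(b)\,dA .
\end{multline}
The functions $d(\varphi\circ H_{j,n})(b_n)$ are bounded in $L^1$, so they converge as measures on $W_j$. In particular $|d(\varphi_i\circ H_j)(b)|\,dA\le\sigma_j$ on $W_j$ for each $\varphi_i$ in \ref{S3}. Therefore $N_{H_j}(b)\,dA\le\sigma_j$ on $W_j$, and trivially on the rest of $\Omega_j$. Localization gives \eqref{eq:nulsc}.

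It remains to check the normalization. Take a Lipschitz $\varphi$ that equals $0$ near $E$ and $1$ near $F$. Take $0\le\chi\in C_c(X\setminus(E\cup F))$ equal to $1$ at all points of $Q$ near which $\varphi$ is not constant. For large $n$, $\varphi\circ h_n$ is a test function for $h_n^{-1}\cc^{\delta_n}$. By \eqref{eq:divcurl} and localization,
\[
1=\int(\chi\circ h_n)\,d(\varphi\circ h_n)(b_n)\,dA\longrightarrow\int(\chi\circ h)\,d(\varphi\circ h)(b)\,dA=\int d(\varphi\circ h)(b)\,dA .
\]
Any test function $u$ for $h^{-1}\cc$ agrees with $\varphi\circ h$ near $h^{-1}(E\cup F)$. Since $b$ has compact support and is divergence free off that set, $\int du(b)\,dA=1$.
\end{proof}

\section{From curves in $X$ to flows}

A \emph{finite graph} in $X$ is a finite union of arcs that meet only at endpoints.

\begin{lemma}\label{lem:dual}
Let $\cc=(E,F;Q)$ be a condenser in $X$ with $M=\Mod\cc>0$. There are a Borel function $w\colon X\to[0,\infty)$ with $\int w^2\,d\HH^2\le1/M$, finite graphs $G_n\subset Q$ of finite length, and measures $\mu_n$ with the following properties. Each $\mu_n$ is a finite convex combination of measures $\HH^1|_\gamma$, where the $\gamma\subset G_n$ are arcs joining $E$ to $F$, and
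\[
\limsup_n\int\chi\,d\mu_n\le\int_Q\chi w\,d\HH^2\qquad\text{for all }0\le\chi\in C(Q).
\]
\end{lemma}

\begin{proof}
Let $\chi_1=1,\chi_2,\dots$ be dense among the nonnegative functions in $C(Q)$. Let $\mathcal M$ be the convex hull of the measures $\HH^1|_\gamma$ for rectifiable arcs $\gamma\in\Gamma(E,F;Q)$. It is nonempty because $M>0$. Let $\mathcal W$ be the weakly compact set of all $w\ge0$ in $L^2(Q)$ with $\|w\|_2^2\le1/M$. In $\R^n$ consider
\[
\mathcal A=\overline{\Big\{\Big(\int\chi_i\,d\mu\Big)_{i\le n}:\mu\in\mathcal M\Big\}+[0,\infty)^n},\qquad
\mathcal B=\Big\{\Big(\int\chi_iw\,d\HH^2\Big)_{i\le n}:w\in\mathcal W\Big\}.
\]
Both sets are convex, $\mathcal A$ is closed, and $\mathcal B$ is compact. If they were disjoint, a separating functional would have coefficients $\lambda_i\ge0$. The function $\rho=\sum\lambda_i\chi_i$ would then satisfy
\[
a:=\inf_{\mu\in\mathcal M}\int\rho\,d\mu>M^{-1/2}\|\rho\|_2 .
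\]
Every curve from $E$ to $F$ contains an arc from $E$ to $F$, so $\rho/a$ would be admissible with $\|\rho/a\|_2^2<M$. This is impossible. Hence there are $\mu_n\in\mathcal M$ and $w_n\in\mathcal W$ with $\int\chi_i\,d\mu_n\le\int\chi_iw_n\,d\HH^2+1/n$ for $i\le n$. Pass to a subsequence with $w_n\rightharpoonup w$, and extend $w$ by zero. This gives the asserted inequality.

We now move the finitely many arcs of $\mu_n$ into a finite graph, one at a time. Let $G\subset Q$ be the graph built so far, $\gamma$ the next arc, and $\delta>0$. The set $\gamma\setminus G$ has countably many components. If there are infinitely many, their diameters tend to $0$. The graph $G$ is uniformly locally arcwise connected. So all but finitely many components can be replaced by paths in $G$ with the same endpoints, whose diameters are less than $\delta$ and tend to $0$. Add the closures of the other components to $G$. The result is a finite graph containing the modified curve, and that curve contains an arc $\gamma'$ with the same endpoints as $\gamma$. Moreover,
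\[
\HH^1(\gamma'\setminus\gamma)\le\HH^1\{x\in G:0<\dist(x,\gamma)\le\delta\},
\]
which is less than $1/n$ for small $\delta$. Replacing each $\gamma$ by $\gamma'$ increases $\int\chi\,d\mu_n$ by at most $\|\chi\|_\infty/n$.
\end{proof}

\begin{lemma}\label{lem:strips}
Let $G\subset X$ be a finite graph of finite length. There is a Sobolev cell-like map $h\colon Z\to X$ with the following property. Let $\gamma$ be an arc from $x$ to $y$ in a component $G_0$ of $G$, let $\delta>0$, and let $\mathcal U$ be a weak-$*$ neighborhood of $\HH^1|_\gamma$ among finite measures on $G_0$. Then there is an $L^2$ vector field $b$ on $Z$, vanishing outside $h^{-1}(G_0)$, such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\nu(h,b)\le\mu$ for some $\mu\in\mathcal U$;
\item $\int du(b)\,dA=1$ for every continuous $u\in W^{1,2}_{\loc}(Z)$ that equals $0$ on $h^{-1}(G_0\cap B(x,\delta))$ and $1$ on $h^{-1}(G_0\cap B(y,\delta))$.
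\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Inserting strips.} Finite graphs in surfaces are tame, by the Schoenflies theorem (see \cite[Chapters 2 and 3]{MT}). So after subdivision $G$ is a subcomplex of a topological triangulation of $X$. Cut $X$ along $G$. For each edge $e$ insert a rectangle $e\times[-1,1]$, gluing $e\times\{\pm1\}$ to the two sides of the cut. At each vertex, and for each sector between consecutive edges there, glue together the two half-ends of rectangles facing that sector. At a vertex of degree one this folds the end of a rectangle in half.

The result is a surface $X'$. Let $q\colon X'\to X$ be the projection $e\times[-1,1]\to e$ on the rectangles and the identity elsewhere. Its fibers are points, segments or finite stars, so $q$ is cell-like. Let $S=q^{-1}(G)$ be the union of the rectangles and $U$ its interior. Then $q$ maps $X'\setminus S$ homeomorphically onto $X\setminus G$, and $q$ is finite-to-one on the closed set $Y=X'\setminus U$.

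Give each rectangle the flat product metric, using arclength on $e$. Then $S$ is a compact polyhedral surface with boundary, possibly disconnected. Lipschitz conditions on $S$ refer to the path metric $d_S$ of each component. The map $q|_S$ is $1$-Lipschitz. The midlines $e\times\{0\}$ form a copy of $G$ in $U$ with the same lengths. Let $U^\circ$ be $U$ with the vertices of this copy removed; it is a flat Riemannian manifold.

\emph{Separating functions.} Let $\mathcal F$ be the set of bounded continuous $\psi\colon X'\to\R$ such that $\psi|_S$ is Lipschitz and $\psi\circ q^{-1}$ is locally $\Lambda$-Lipschitz on $X\setminus G$, for some constant $\Lambda=\Lambda(\psi)$. It contains the Lipschitz functions with compact support in $U$, and the functions $\theta\circ q$ for bounded Lipschitz $\theta\colon X\to\R$.

These functions separate all pairs of distinct points, except pairs $a,a'\in Y$ with $q(a)=q(a')=p\in G$. For such a pair choose a continuous $\chi\colon X'\to[0,1]$, Lipschitz on $S$, that equals $1$ near $a$ and $0$ near the other points of the finite set $Y\cap q^{-1}(p)$. Since $q|_Y$ is proper, $p$ has an open neighborhood $V$ such that $\chi$ is locally constant on $Y\cap q^{-1}(V)$. Let $\theta$ be Lipschitz with compact support in $V$ and $\theta(p)=1$. Then $\chi\cdot(\theta\circ q)$ belongs to $\mathcal F$ and separates $a$ from $a'$.

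\emph{A metric on $X'$.} By second countability, some sequence $\psi_1,\psi_2,\dots$ in $\mathcal F$ separates points. Enlarge it so that near each point of $U^\circ$ two of its members are flat coordinates. Let $C_i$ be increasing compact subsets of $X\setminus G$ whose interiors cover $X\setminus G$. Multiply $\psi_i$ by a small positive constant so that:
\begin{itemize}
\item $|\psi_i|\le2^{-i}$, and $\psi_i$ is $2^{-i}$-Lipschitz on $S$;
\item $\psi_i\circ q^{-1}$ is $2^{-i}$-Lipschitz on $C_i$ and locally $2^{-i}$-Lipschitz on $X\setminus G$.
\end{itemize}
Define
\[
d'(a,a')=d(q(a),q(a'))+\sum_i|\psi_i(a)-\psi_i(a')| .
\]
This is a continuous metric. It induces the topology of $X'$ because $q$ is proper. The map $q$ is $1$-Lipschitz for $d'$. We have $d'\le2d_S$ on each component of $S$, and $d'$ is locally bi-Lipschitz equivalent to $d_S$ on $U^\circ$. The map $q^{-1}$ is locally $2$-Lipschitz on $X\setminus G$: near a point of $\Int C_m$, use the local bounds for $i<m$ and the bounds on $C_m$ for $i\ge m$. Hence
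\[
\HH^2_{d'}(q^{-1}(C))\le4\HH^2(C)+4\operatorname{area}(S)<\infty
\]
for compact $C\subset X$. Thus $(X',d')$ is a metric surface.

\emph{The map and the flow.} By \ref{K2} there is a parametrization $f\colon Z\to X'$. The map $h=q\circ f$ is Sobolev and cell-like. Apply \ref{K3} over small discs in $U^\circ$. It shows that $f\colon f^{-1}(U^\circ)\to U^\circ$ is a homeomorphism, locally quasiconformal for the flat metric.

Lift $\gamma$ to the midlines and perturb it near the vertices to a smooth arc $\sigma_0$ in $U^\circ$. Let $\sigma_t$, $|t|\le\eta$, be the parallel arcs foliating a thin band about $\sigma_0$. Define a bounded vector field $b'$ on the band by
\[
\int\omega(b')\,dA=\frac1{2\eta}\int_{-\eta}^\eta\Big(\int_{\sigma_t}\omega\Big)dt\qquad\text{for all $1$-forms }\omega .
\]
Then $|b'|\,dA$ is the average of the length measures of the $\sigma_t$. If the perturbation and $\eta$ are small, then $\mu=q_*(|b'|\,dA)$ lies in $\mathcal U$, and each $q\circ\sigma_t$ runs in $G_0$ from $B(x,\delta)$ to $B(y,\delta)$.

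Let $b$ be the transport of $b'$ by $f^{-1}$, extended by zero. It is in $L^2$ because $f^{-1}$ is quasiconformal near the band. Since $q|_S$ is $1$-Lipschitz, the chain rule gives (a). For (b), the function $u\circ f^{-1}$ is absolutely continuous on almost every $\sigma_t$, with endpoint values $0$ and $1$.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}

Discard the condensers of modulus zero, for which (iii) is trivial, and write $M_k=\Mod\cc_k>0$. For a parametrization $h$ and a condenser $\cc$ in $X$, let $\res(h,\cc)$ be the infimum of $\|b\|^2$ over unit flows $b$ for $h^{-1}\cc$. Unit flows form a closed convex subset of $L^2$. So when $\res(h,\cc)$ is finite, it is attained by a unique \emph{optimal flow}. Lemmas \ref{lem:compact}--\ref{lem:flowlimit} give the following.
\begin{enumerate}[label=$(*)$,leftmargin=*]
\item\label{star} Every sequence of isothermal parametrizations has a convergent subsequence. The limit $h$ of a convergent sequence $(h_n)$ of isothermal parametrizations is an isothermal parametrization, and $\res(h,\cc)\le\liminf\res(h_n,\cc)$ for every $\cc$.
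\end{enumerate}
Let $\PP$ be the class of isothermal parametrizations $h$ with
\begin{equation}\label{eq:res}
\res(h,\cc_k)\le\frac{\pi}{2M_k}
\end{equation}
for all $k$. We show that $\PP$ is nonempty, and then that it has a nondegenerate member. In Steps 1 and 2 the family of condensers is finite. If it is empty, take $h$ from \ref{K2} and $b=0$, and start at Step 2.

\subsection*{Step 1: a Sobolev map that carries the flows}
Apply Lemma \ref{lem:dual} to each $\cc_k$, obtaining $w_k$, $G_n^k$ and $\mu_n^k$. For each $n$, apply Lemma \ref{lem:strips} to the disjoint union $G_n=\bigcup_kG_n^k$, obtaining $h_n\colon Z_n\to X$. Take $\delta_n\to0$. For each arc of $\mu^k_n$ take a field from Lemma \ref{lem:strips} with $\delta=\delta_n$, and combine these fields with the weights of $\mu_n^k$. This gives a unit flow $b_n^k$ for $h_n^{-1}\cc_k^{\delta_n}$. Since $C(Q_k)$ is separable, the neighborhoods $\mathcal U$ can be chosen so small that
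\begin{equation}\label{eq:step1}
\limsup_n\int\chi\,d\nu(h_n,b_n^k)\le\int\chi w_k\,d\HH^2,\qquad0\le\chi\in C_c(X).
\end{equation}
Put $b_n=\sum_kb_n^k$; the summands have disjoint supports. By \eqref{eq:step1}, the masses $\nu(h_n,b_n)(X)$ are bounded by a constant $\Lambda$.

Since $\HH^2(G_n)=0$, Lemma \ref{lem:area} shows that $b_n=0$ a.e.\ on $\{J_{h_n}>0\}$. Apply Lemma \ref{lem:normal} to $(h_n,b_n)$ with $\eps=1$. This does not affect \eqref{eq:step1}. In the new structure, \eqref{eq:iso} and Lemma \ref{lem:area} give
\[
\|b_n\|^2\le2\Lambda+1,\qquad\int_{h_n^{-1}(C)}L_{h_n}^2\,dA\le\tfrac4\pi\HH^2(C)+2\Lambda+1
\]
for compact $C\subset X$. By Lemmas \ref{lem:compact} and \ref{lem:flowlimit} we obtain a Sobolev cell-like map $h\colon Z\to X$ and unit flows $b^k$ for $h^{-1}\cc_k$ with $\nu(h,b^k)\le w_k\HH^2$. By Lemma \ref{lem:area},
\begin{equation}\label{eq:key}
N_h(b^k)\le(w_k\circ h)J_h\qquad\text{a.e.}
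\end{equation}

\subsection*{Step 2: the sharp constant}
Put $b=\sum_kb^k$. By \eqref{eq:key}, $N_h(b)=0$ a.e.\ on $\{J_h=0\}$. Apply Lemma \ref{lem:normal} to $(h,b)$ with $\eps=1/n$, and write $\hat h_n$, $\hat b_n^k$, $\hat b_n$ for $h$, $b^k$, $b$ in the new structure. Then $N_{\hat h_n}$ is an isothermal norm a.e.\ on a set $I_n$, and the integral of $L_{\hat h_n}^2+|\hat b_n|^2$ outside $I_n$ is less than $1/n$. Inequality \eqref{eq:key} is invariant under changes of structure. So by \eqref{eq:iso}, a.e.\ on $I_n$,
\begin{equation}\label{eq:sharp}
|\hat b_n^k|^2\le\frac{N_{\hat h_n}(\hat b_n^k)^2}{l_{\hat h_n}^2}\le(w_k\circ\hat h_n)^2\,\frac{J_{\hat h_n}^2}{l_{\hat h_n}^2}\le\frac\pi2(w_k\circ\hat h_n)^2J_{\hat h_n}.
\end{equation}
Lemma \ref{lem:area} now gives
\[
\|\hat b_n^k\|^2\le\frac\pi2\int w_k^2\,d\HH^2+\frac1n\le\frac\pi{2M_k}+\frac1n .
\]
The maps $\hat h_n$ satisfy \eqref{eq:bound}. By Lemmas \ref{lem:compact}--\ref{lem:flowlimit}, a subsequence converges to an isothermal parametrization satisfying \eqref{eq:res}.

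Thus $\PP\ne\emptyset$ for finite families. For an infinite family, apply this to $\cc_1,\dots,\cc_m$, let $m\to\infty$, and use \ref{star}.

\subsection*{Step 3: nondegeneracy}
Choose pairs of concentric closed coordinate discs $B_j'\subset\Int B_j$, $j\ge1$, such that the open annuli $\Int B_j\setminus B_j'$ cover $X$. Put $\mathfrak a_j=(\partial B_j',\partial B_j;B_j\setminus\Int B_j')$.

We claim that, for every parametrization $h$, the optimal flow for $h^{-1}\mathfrak a_j$ exists and is nonzero a.e.\ on the connected open set $V_j=h^{-1}(\Int B_j\setminus B_j')$. Let $\omega$ be the element of least norm in the $L^2$ closure of the affine space $\{\mathbf 1_{V_j}du:u\text{ a test function}\}$. Each $\mathbf 1_{V_j}du$ is the differential of a function that equals $0$ on $h^{-1}(B_j')$ and $1$ outside $h^{-1}(B_j)$. Both sets have interior points, so $\omega\ne0$ by the Poincar\'e inequality. Minimality gives $\int\langle\omega,du\rangle\,dA=\|\omega\|^2$ for all test functions $u$. Hence the vector field dual to $\omega/\|\omega\|^2$ is a unit flow, and it is optimal by the Cauchy--Schwarz inequality. On $V_j$ the form $\omega$ is closed and coclosed. So it is harmonic and its zeros are isolated, which proves the claim.

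Let $\PP_0$ consist of the minimizers in $\PP$ of the bounded functional $\sum_k2^{-k}M_k\res(h,\cc_k)$. For $j\ge1$, let $\PP_j$ consist of the minimizers in $\PP_{j-1}$ of $\res(h,\mathfrak a_j)$. By \ref{star} and Fatou's lemma, each $\PP_j$ is nonempty and closed under limits. Choose $h_j\in\PP_j$ and let $h$ be a subsequential limit. Then $h\in\PP_j$ for every $j$.

Put $T=\{J_h=0\}$. Since $N_h=0$ a.e.\ on $T$, the map $h$ remains an isothermal parametrization after any change of structure supported in $T$. Suppose a flow $b$ is nonzero on a subset of $T$ of positive measure. On $T\cap\{b\ne0\}$, halve lengths in the direction of $b$ and double them in the orthogonal direction. This strictly decreases $\|b\|$. It does not change the norm of any flow that vanishes a.e.\ on $T\cap\{b\ne0\}$.

The optimal flows for the $h^{-1}\cc_k$ have disjoint supports. Since $h\in\PP_0$, this variation shows that each of them vanishes a.e.\ on $T$. Suppose inductively that the optimal flows for $h^{-1}\mathfrak a_1,\dots,h^{-1}\mathfrak a_{j-1}$ also vanish a.e.\ on $T$. Then a change of structure supported in $T$ increases none of the earlier quantities, so it keeps $h$ in $\PP_{j-1}$. Since $h\in\PP_j$, the optimal flow for $h^{-1}\mathfrak a_j$ must vanish a.e.\ on $T$. By the claim, every $T\cap V_j$ is a null set. The $V_j$ cover $Z$, so $h$ is nondegenerate.

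\subsection*{Conclusion}
Part (i) follows from Lemma \ref{lem:area} and \eqref{eq:iso}, part (ii) from \ref{S4}, and part (iii) from \eqref{eq:res} and Lemma \ref{lem:flowmod}. If $X$ has property (ET), every isothermal metric differential satisfies $L^2=J=l^2$. Then $\pi/2$ can be replaced by $1$ in \eqref{eq:sharp} and \eqref{eq:res}, and the same proof gives all the constants equal to $1$. \qed

\section{Proofs of Theorems \ref{thm:C} and \ref{thm:B}}

\begin{proof}[Proof of Theorem \ref{thm:C}]
(a)$\Rightarrow$(b). If \eqref{eq:point} holds, the curves through $p$ that leave $B(p,1/m)$ have modulus zero for each $m$. So (a) fails.

(b)$\Rightarrow$(c). Suppose the limit in \eqref{eq:point} equals $c>0$ for some $R$. Let $Q\subset B(p,R)$ be a closed coordinate disc with $p\in\Int Q$, and put $\cc=(\{p\},\partial Q;Q)$. Let $\rho$ be admissible for $\cc$, lower semicontinuous on $Q$, and bounded below there by a positive constant. By \ref{LS}, for small $r$ every curve in $Q$ from $\overline B(p,r)$ to $\partial Q$ has $\rho$-length at least $1/2$. So $2\rho\mathbf 1_Q$ is admissible for the family in \eqref{eq:point}, and therefore $\Mod\cc\ge c/4$. Theorem \ref{thm:A} gives a nondegenerate isothermal $h$ with $\Mod h^{-1}\cc>0$. In a Riemannian surface the nonconstant curves through a point have modulus zero. Hence the continuum $h^{-1}(p)$ is not a point.

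(c)$\Rightarrow$(d). Restrict $h$ to the preimage of an open coordinate disc about $p$. This preimage is conformally equivalent to $\D$.

(d)$\Rightarrow$(a). This implication is known; compare \cite[Theorem 7.4]{NR1}. The curves joining the fiber over $p$ to a closed disc disjoint from it have positive modulus. Their images are nonconstant curves through $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We first note that a quasiconformal equivalence between nondegenerate isothermal parametrizations is conformal. Indeed, by the chain rule and the uniqueness of the isothermal inner product, its differential is a.e.\ a similarity.

If $X$ is reciprocal, \ref{K3} gives (b). In particular every parametrization is quasiconformally equivalent to a nondegenerate one and so is itself nondegenerate. This gives (c). It remains to prove the first assertion of the theorem, so let $X$ be non-reciprocal.

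\emph{Case 1: some nondegenerate isothermal parametrization $h\colon Z\to X$ has a fiber $K=h^{-1}(p)$ that is not a point.} Let $D$ be an open coordinate disc about $p$. Identify $h^{-1}(D)\setminus K$ conformally with an annulus $\{1<|z|<R\}$, so that $|z|\to1$ at $K$. For $\theta\in[0,\pi)$, the map $j_\theta(z)=z+e^{2i\theta}/z$ sends this annulus conformally onto the interior of an ellipse minus the segment $\ell_\theta=e^{i\theta}[-2,2]$. Glue the whole interior of the ellipse to $Z\setminus K$ by $j_\theta$, obtaining a surface $Z_\theta$. Put $h_\theta=h$ on $Z\setminus K$ and $h_\theta=p$ on $\ell_\theta$. This map is cell-like.

Let $\varphi$ be $1$-Lipschitz and $v=\varphi\circ h_\theta-\varphi(p)$. The functions $(v-\eps)^+-(-v-\eps)^+$ vanish near $\ell_\theta$, so they belong to $W^{1,2}_{\loc}(Z_\theta)$. Their gradients are bounded by $L_{h_\theta}\mathbf 1_{Z\setminus K}$, which is in $L^2_{\loc}(Z_\theta)$ by conformal invariance. Letting $\eps\to0$ shows that $h_\theta$ is Sobolev. Since $\ell_\theta$ has area zero, $h_\theta$ is a nondegenerate isothermal parametrization.

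Suppose $h_\theta=h_{\theta'}\circ\psi$ for a homeomorphism $\psi$. Almost every point of $Z\setminus K$ is an entire fiber, by Lemma \ref{lem:area}. So $\psi$ is the identity on $Z\setminus K$, and $j_{\theta'}\circ j_\theta^{-1}$ extends continuously to $\ell_\theta$. Thus $j_{\theta'}$ identifies $e^{i(\theta+t)}$ with $e^{i(\theta-t)}$ for all $t$, which forces $\theta'=\theta$.

\emph{Case 2: all nondegenerate isothermal parametrizations are homeomorphisms.} Fix one of them, $h$. By Theorem \ref{thm:C}, the nonconstant curves through any given point of $X$ have modulus zero. Let $\Sigma$ be the set of points that have no reciprocal open neighborhood. It is nonempty by \ref{K1}.

The set $\Sigma$ has no isolated point. Indeed, suppose $D\cap\Sigma=\{p\}$ for an open disc $D$. By \ref{K1} and \ref{K3}, $h$ is quasiconformal over $D\setminus\{p\}$. Since the nonconstant curves through $p$ have modulus zero, $h$ is quasiconformal over $D$. Then $D$ is reciprocal, a contradiction.

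So $\Sigma$ is infinite, and there are pairwise disjoint open discs $U_1,U_2,\dots$ that meet $\Sigma$. By \ref{K3}, each $U_k$ contains a quadrilateral whose two condensers $\cc_k^0,\cc_k^1$ satisfy
\begin{equation}\label{eq:bad}
\Mod\cc_k^0\cdot\Mod\cc_k^1>(\pi/2)^2 .
\end{equation}
For $s\in\{0,1\}^{\mathbb N}$, let $h_s$ be given by Theorem \ref{thm:A} for the condensers $\cc_k^{s_k}$. Suppose that $h_s$ and $h_{s'}$ are quasiconformally equivalent and that $s_k\ne s_k'$. The equivalence is conformal, so $h_s$ satisfies (iii) for both $\cc_k^0$ and $\cc_k^1$. Since $h_s$ is a homeomorphism, $h_s^{-1}\cc_k^0$ and $h_s^{-1}\cc_k^1$ are the two condensers of a quadrilateral in a Riemannian surface. Their moduli have product $1$, which contradicts \eqref{eq:bad}.
\end{proof}

\end{document}
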